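\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\wX}{\overline{\mathtt{X}}}
\newcommand{\U}{\mathbin{\mathtt{U}}}
\newcommand{\R}{\mathbin{\mathtt{R}}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\frz}{{\downarrow}}
\newcommand{\tst}{{\uparrow}}
\newcommand{\LTL}[2]{\ensuremath{\mathrm{LTL}^{\downarrow}_{#1}(#2)}}
\newcommand{\keep}{\mathtt{keep}}
\newcommand{\store}{\mathtt{store}}
\newcommand{\inc}{\mathtt{inc}_c}
\newcommand{\dec}{\mathtt{dec}_c}
\newcommand{\ifz}{\mathtt{ifz}_c}
\newcommand{\Loop}{\mathrm{loop}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}

\title{Freeze LTL with One Register: \\ Cutting Words and Counting Down}
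\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With the freeze quantifier and one register, a formula of linear temporal logic can store the current datum of a data word and recognise it later. Demri and Lazi\'c proved that satisfiability for this logic, and nonemptiness for one-way alternating automata with one register, are decidable but not primitive recursive over finite words, and $\Pi^0_1$-complete over infinite words. We give a short self-contained proof. Both upper bounds come from one observation: a long factor of a finite model can be shortened, provided the data after the cut are renamed. Both lower bounds come from one counter program, which repeats a simulation while counting its budget down. No results about well-structured systems or faulty machines are assumed.
\end{abstract}

\noindent\emph{Keywords:} data words, freeze quantifier, register automata, computational complexity.

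\section{Introduction}

\subsubsection*{Context}

Each position of a data word carries a letter and a datum, such as a process identifier. Specifications may compare data only for equality. The logic \LTL{1}{\X,\U} does so by means of one register, and its operational counterpart is the class 1ARA$_1$ of one-way alternating automata with one register.

The complexity of these formalisms was settled by Demri and Lazi\'c \cite{DL}. They translate formulae to automata, automata to counter automata with incrementing errors, and the latter back to formulae. The middle step uses positional determinacy of weak games, an abstraction of sets of automaton states, and a counter program that computes abstract successors. The bounds are then obtained from work on faulty machines by Mayr \cite{Mayr}, Schnoebelen \cite{Sch02}, and Ouaknine and Worrell \cite{OW}.

One of the four bounds, decidability over finite words, has since received more direct proofs. Figueira \cite{Fig} orders finite sets of automaton states, shows that the order is a well-quasi-order compatible with the transitions, and applies an algorithm for well-structured transition systems. Boja\'nczyk \cite{Boj} presents an argument of the same kind, and Genkin, Kaminski and Peterfreund \cite{GKP} give another self-contained proof. These works are the closest to our Section~\ref{s:upper}. They reach the logic only through automata, and their proofs concern finite inputs. Their combinatorial core, which is also ours, is to count data according to sets of locations and to apply Dickson's Lemma. It goes back to Kaminski and Francez \cite[Appendix~A]{KF}. Danieli \cite{Dan} has recently combined such counting with renamings of data in order to pump words up.

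For the lower bound over finite words, the standard method \cite{Urq,Sch02,Sch10} lets a faulty machine compute an Ackermannian budget, simulate a reliable machine within that budget, and then compute the inverse of Ackermann's function to certify that no error occurred.

\subsubsection*{Contribution}

We reprove the main result of \cite{DL}, which consists of Theorems 4.4 and~5.2 there:
\begin{itemize}
\item satisfiability for \LTL{1}{\X,\U} and nonemptiness for 1ARA$_1$ are decidable over finite data words, and in $\Pi^0_1$ over infinite data words;
\item they are not primitive recursive over finite data words, and $\Pi^0_1$-hard over infinite data words, already for \LTL{1}{\X,\F} and for universal automata.
\end{itemize}

For the upper bounds, we work with a single word instead of a transition system. At each position, we colour every datum seen so far by the set of subformulae that the remaining suffix satisfies when that datum is in the register. If some later position has at least as many data of each colour, then its suffix, suitably renamed, can replace the earlier one. This bounds the length of a shortest model, and the algorithm is to try all words up to the bound. There are no sets of states to manipulate, no successor relation on them, and no compatibility property to verify. Over finite words, the argument applies to formulae as they stand, negations included. Over infinite words, the same cut bounds the distances between breakpoints in the sense of Miyano and Hayashi \cite{MH}, and K\"onig's Lemma does the rest.

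For the lower bounds, we keep the encoding of counters by data from \cite{DL}, and we take from Ouaknine and Worrell \cite{OW} the idea of repeating a simulation with a decreasing budget, which they used for $\Pi^0_1$-hardness. We observe that the same countdown also gives the finitary bound. It needs only a sufficiently large initial budget, so the inverse Ackermann computation disappears.

Besides the lemmas of Dickson and K\"onig, these proofs use only three textbook facts about computability, which are listed in Section~\ref{s:facts}.

\subsubsection*{Organisation}

Section~\ref{s:prelim} contains the definitions. The upper bounds are proved in Section~\ref{s:upper}, and the lower bounds in Section~\ref{s:lower}. The latter ends with the undecidable extensions of the logic, so that Section~\ref{s:concl} can display the whole complexity table.

\section{Preliminaries}
\label{s:prelim}

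We fix the logic and the automata, and record the classical results that will be used. Nothing in this section is new.

\subsection{Data Words}

We take data to be natural numbers. A \emph{data word} over a finite alphabet $\Sigma$ is a finite or infinite sequence $\sigma=(a_0,d_0)(a_1,d_1)\cdots$ over $\Sigma\times\N$. Splitting it before position $i$ gives $\sigma_{<i}$ and $\sigma_{\ge i}$. The empty word $\varepsilon$ may occur as a suffix, but satisfiability and nonemptiness always refer to nonempty words.

A register holds a datum or the value $\star$, which means that it is empty. A \emph{renaming} is a permutation of $\N\cup\{\star\}$ that fixes $\star$. Every finite data word can be renamed so that $d_i\le i$ for all $i$, and we then call it \emph{normal}. There are finitely many normal words of each length.

\subsection{LTL over Data Words}

The formulae of \LTL{1}{\X,\U} are given by
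\[
\phi ::= a \mid \top \mid \tst \mid \neg\phi \mid \phi\wedge\phi \mid \frz\phi \mid \X\phi \mid \phi\U\phi \qquad (a\in\Sigma).
\]
We write $\sigma,i\models_d\phi$ if $\phi$ holds at position $i$ when the register holds $d$. The test $\tst$ holds iff $d=d_i$, and $\frz\phi$ holds iff $\sigma,i\models_{d_i}\phi$. The other operators have their usual meanings and leave the register alone. In particular, $\X\phi$ is false at a last position, and $\U$ includes the present. A \emph{model} of $\phi$ is a word with $\sigma,0\models_\star\phi$.

We abbreviate $\F\phi=\top\U\phi$ and $\G\phi=\neg\F\neg\phi$. The fragment \LTL{1}{\X,\F} uses $\U$ only in this way. The dual of $\X$ is $\wX$, and the dual of $\U$ is $\R$.

\subsection{Register Automata}

In an automaton of the class 1ARA$_1$ \cite{DL}, each location carries one expression. It is either a branching on a test (of the current letter, of $\tst$, or of being at the last position), or one of
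\[
\frz q,\quad q\wedge q',\quad q\vee q',\quad \top,\quad \bot,\quad \X q,\quad \wX q,
\]
where $q$ and $q'$ are locations. Every cycle of locations passes through $\X$ or $\wX$, and locations have ranks that never increase along transitions. A word is accepted if the player who resolves disjunctions can force every play either to end in success or to be infinite with an even limit rank. The \emph{universal} automata, which have no disjunctions, form the class 1URA$_1$.

For the upper bounds, it is convenient to read one position in each step. A \emph{one-step automaton} is a tuple $\A=(\Sigma,Q,q_I,\delta,E,F)$, where $Q$ is a finite set of locations, $q_I\in Q$ and $E,F\subseteq Q$. A \emph{move} is an element of $Q\times\{\keep,\store\}$. For a location $q$, a letter $a$ and a truth value $t$, the transition $\delta(q,a,t)$ is a positive Boolean formula over moves, possibly $\top$ or $\bot$.

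A \emph{run} on $\sigma$ from $(q,d)$ is a tree with root $(q,d)$ and depth at most $|\sigma|$. Each node $(p,r)$ at depth $i<|\sigma|$ chooses a minimal set of moves that satisfies $\delta(p,a_i,[r=d_i])$, and has one child for each of those moves: $(p',r)$ for $(p',\keep)$, and $(p',d_i)$ for $(p',\store)$. On a finite word, the run is accepting if all locations at depth $|\sigma|$ are in $E$. On an infinite word, it is accepting if every infinite branch meets $F$ infinitely often. The models of $\A$ are the words that have an accepting run from $(q_I,\star)$.

The following is the usual unfolding of temporal formulae (cf.\ \cite{Var,DL}).

\begin{theorem}
\label{th:unfold}
From a formula of \LTL{1}{\X,\U}, or from an automaton in 1ARA$_1$, one can compute a one-step automaton with the same finite and infinite models.
\end{theorem}

\begin{proof}
Put the formula $\phi$ in negation normal form. The locations are $\X\psi$ and $\wX\psi$ for all subformulae $\psi$. The initial one is $\X\phi$, and $E=F$ consists of those that begin with $\wX$. Let $\delta(\X\psi,a,t)=\delta(\wX\psi,a,t)=[\psi]_{t,\keep}$. Here $[\cdot]_{t,m}$ commutes with $\wedge$ and $\vee$, evaluates literals according to $a$ and $t$, and satisfies
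\begin{gather*}
[\frz\psi]_{t,m}=[\psi]_{\mathrm{true},\store},\qquad
[\X\psi]_{t,m}=(\X\psi,m),\qquad
[\wX\psi]_{t,m}=(\wX\psi,m),\\
[\psi\U\chi]_{t,m}=[\chi\vee(\psi\wedge\X(\psi\U\chi))]_{t,m},\\
[\psi\R\chi]_{t,m}=[\chi\wedge(\psi\vee\wX(\psi\R\chi))]_{t,m}.
\end{gather*}
By induction on $\psi$, we have $\sigma,i\models_d\psi$ iff there is an accepting run on $\sigma_{\ge i}$ from $(\X\psi,d)$. For $\U$ and $\R$, the point is that a branch may stay in $\wX(\psi\R\chi)$ forever or until the word ends, whereas it must leave $\X(\psi\U\chi)$.

For an automaton in 1ARA$_1$, do the same with its locations in place of subformulae, unfolding each location into its expression. Tests of the letter and of $\tst$ are resolved by $a$ and $t$. A branching to $q'$ at the last position and to $q''$ elsewhere is first rewritten as $(\wX\bot\wedge q')\vee(\X\top\wedge q'')$. The unfolding terminates by the condition on cycles. Keep $E$ as before, and let $F$ consist of the $\X q$ and $\wX q$ with $q$ of even rank. Accepting runs are then winning strategies with the steps inside each position contracted, and the contraction does not change limit ranks.
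\end{proof}

\subsection{Counter Automata}

A \emph{counter automaton} is a finite directed graph with an initial and an accepting node. Each edge is labelled by $\mathtt{skip}$ or by an instruction on a counter $c$: an increment $c^+$, a decrement $c^-$, or a zero test $c?$. A \emph{run} follows a path from the initial node, starting with all counters zero. A zero test can be passed only if its counter is $0$. A decrement is always possible: if the counter is $0$, it stays $0$, and we call this a \emph{fault}. A run without faults is \emph{exact}. A nonempty finite run is accepting if it ends at the accepting node, and an infinite run is accepting if it visits that node infinitely often.

A \emph{Minsky machine} $\M$ is a counter automaton in which every node has no outgoing edge, or one labelled $c^+$, or two labelled $c?$ and $c^-$. It has a unique maximal exact run. We say that $\M$ \emph{halts} if that run is finite, and that it \emph{lasts $N$ steps} if that run has at least $N$ edges. By $\M[n]$ we mean $\M$ preceded by $n$ increments of its first counter.

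\subsection{Classical Results}
\label{s:facts}

K\"onig's Lemma says that an infinite, finitely branching tree has an infinite branch. Dickson's Lemma \cite{Dic} says that every infinite sequence $h_0,h_1,\ldots$ in $\N^n$ has an \emph{increasing pair}, that is, $t<t'$ with $h_t\le h_{t'}$ componentwise. They have the following well-known consequence (cf.\ \cite{FFSS}).

\begin{theorem}
\label{th:bound}
There is a computable function $B$ such that every sequence $h_0,\ldots,h_{B(n,m)}$ in $\N^n$, in which the entries of each $h_t$ are at most $m+t$, has an increasing pair.
\end{theorem}

\begin{proof}
The finite sequences that obey the bound on entries and have no increasing pair form a finitely branching tree. By the two lemmas, it is finite. Explore it, and let $B(n,m)$ be the greatest number of terms found.
\end{proof}

For the lower bounds, let $A_0(n)=n+1$ and $A_{k+1}(n)=A_k^{n+1}(1)$, where the exponent denotes iteration. We need three facts.
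\begin{itemize}
\item[(F1)] Halting of Minsky machines is $\Sigma^0_1$-complete \cite{Min}.
\item[(F2)] For every primitive recursive set $Y\subseteq\N$, there are a Minsky machine $\M$ and a primitive recursive $f$ such that $\M[n]$ halts within $f(n)$ steps if $n\in Y$, and does not halt otherwise. (Compile a loop program for $Y$ \cite{MR}.)
\item[(F3)] Each $A_k$ is increasing and satisfies $A_k(n)>n$, and $n\mapsto A_n(n)$ eventually exceeds every primitive recursive function \cite{Pet}.
\end{itemize}

\section{Upper Complexity Bounds}
\label{s:upper}

Only two properties of formulae and automata matter for finite words. The second is the familiar fact that alternation is deterministic when read backwards \cite{CKS}.

A \emph{typing} is a function $\tau$ with finitely many values, which assigns a \emph{type} $\tau(\sigma,d)$ to each finite data word $\sigma$ and each $d\in\N\cup\{\star\}$, such that:
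\begin{itemize}
\item[(T1)] $\tau(\pi\sigma,\pi d)=\tau(\sigma,d)$ for every renaming $\pi$;
\item[(T2)] $\tau((a,e)\sigma,d)$ is determined by $a$, by whether $d=e$, and by $\tau(\sigma,d)$ and $\tau(\sigma,e)$.
\end{itemize}

\begin{example}
\label{ex:types}
For a formula $\phi$, let $\tau(\sigma,d)$ be the set of its subformulae $\psi$ with $\sigma,0\models_d\psi$, and let $\tau(\varepsilon,d)=\emptyset$. The information in (T2) determines whether $\psi$ holds at the start of $(a,e)\sigma$, both with $d$ and with $e$ in the register. This follows by induction on $\psi$, using $\psi\U\chi\equiv\chi\vee(\psi\wedge\X(\psi\U\chi))$.

For a one-step automaton, let $\tau(\sigma,d)$ be the set of all $q$ such that there is an accepting run on $\sigma$ from $(q,d)$. Then $q\in\tau((a,e)\sigma,d)$ iff $\delta(q,a,[d=e])$ is satisfied by the set of moves
\[
(\tau(\sigma,d)\times\{\keep\})\cup(\tau(\sigma,e)\times\{\store\}).
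\]

In both cases (T1) is clear, and the computable value $\tau(\sigma,\star)$ tells whether $\sigma$ is a model.
\end{example}

The next theorem is the whole substance of the upper bounds.

\begin{theorem}
\label{th:cut}
Let $\tau$ be a typing with at most $k$ values, and let $\sigma=uxv$ be a finite data word with $|u|\le m$ and $|x|\ge B(2k,m+1)$. By deleting a nonempty factor of $x$ and renaming the data after it, one can obtain a word $\sigma'$ with $\tau(\sigma',\star)=\tau(\sigma,\star)$.
\end{theorem}

\begin{proof}
For $|u|\le i\le|ux|$, let $D_i=\{\star,d_0,\ldots,d_{i-1}\}$. Colour each $d\in D_i$ by its type $\tau(\sigma_{\ge i},d)$, together with a bit that says whether $d=\star$. Let $h_i\in\N^{2k}$ count the elements of each colour.

Since $|D_i|\le i+1$, Theorem~\ref{th:bound} gives $i<j$ with $h_i\le h_j$. Hence there is a colour-preserving injection from $D_i$ to $D_j$. It fixes $\star$ and has a finite domain, so it extends to a renaming $\pi$. By (T1),
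\[
\tau(\pi^{-1}\sigma_{\ge j},d)=\tau(\sigma_{\ge j},\pi d)=\tau(\sigma_{\ge i},d)
\qquad\text{for all } d\in D_i .
\]
By (T2), if two words have equal types at all $d\in D_i$, then they still do after we prefix both with a pair $(a,e)$ such that $e\in D_i$. Prefixing the positions of $\sigma_{<i}$ one at a time, we conclude that $\sigma'=\sigma_{<i}\,(\pi^{-1}\sigma_{\ge j})$ and $\sigma$ have equal types at all $d\in D_i$, and in particular at~$\star$.
\end{proof}

\begin{theorem}
\label{th:finite}
Over finite data words, satisfiability for \LTL{1}{\X,\U} and nonemptiness for 1ARA$_1$ are decidable.
\end{theorem}

\begin{proof}
Take the typing of Example~\ref{ex:types}, after applying Theorem~\ref{th:unfold} in the case of an automaton. It has at most $k=2^n$ values, where $n$ is the number of subformulae or locations. A shortest model has length at most $B(2k,2)$, since otherwise Theorem~\ref{th:cut}, with $u$ its first position and $v=\varepsilon$, would shorten it. So it suffices to try all normal words up to that length.
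\end{proof}

For infinite words, we divide a run into blocks in which every branch makes progress, and cut inside the blocks. What matters is that the bound in Theorem~\ref{th:cut} does not depend on $v$.

\begin{theorem}
\label{th:infinite}
Over infinite data words, satisfiability for \LTL{1}{\X,\U} and nonemptiness for 1ARA$_1$ are in $\Pi^0_1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:unfold}, it suffices to consider a one-step automaton $\A$. We allow letters to carry a mark, which $\A$ ignores. The marks divide a word into \emph{blocks}, each ending at a marked position. Call a run \emph{punctual} if every branch that reaches the last position of a block meets $F$ within that block. (A node at depth $i$ is at position $i$. The set $E$ plays no role.)

For finite $\sigma$, let $S_0(\sigma,d)$ be the set of all $q$ such that there is a punctual run on $\sigma$ from $(q,d)$. Define $S_1(\sigma,d)$ likewise, but with the first block exempt from the requirement. The pair $(S_0,S_1)$ is a typing with at most $k=4^{|Q|}$ values. To see (T2), let $b'=1$ if $b=1$ or $q\in F$, and let $b'=0$ otherwise. If $a$ is unmarked, then $q\in S_b((a,e)\sigma,d)$ is decided as in Example~\ref{ex:types} from $S_{b'}(\sigma,d)$ and $S_{b'}(\sigma,e)$. If $a$ is marked, then $b'$ must be $1$, and we use $S_0(\sigma,d)$ and $S_0(\sigma,e)$ instead.

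An \emph{$n$-witness} is a word made of $n$ blocks, together with a punctual run on it from $(q_I,\star)$. Let
\[
g(0)=0,\qquad g(l+1)=g(l)+B(2k,g(l)+1).
\]
Call an $n$-witness \emph{small} if its word is normal and, for each $l\le n$, the first $l$ blocks have total length at most $g(l)$. There are finitely many small $n$-witnesses, and their set is computable from $\A$ and $n$. It therefore suffices to show that the following are equivalent:
\begin{itemize}
\item[(i)] $\A$ has an infinite model;
\item[(ii)] for every $n$, there is an $n$-witness;
\item[(iii)] for every $n$, there is a small $n$-witness.
\end{itemize}

Assume (i), and fix an accepting run. For every $i$, there is $j\ge i$ such that each branch that reaches depth $j$ meets $F$ at some depth in $[i,j]$. Otherwise, K\"onig's Lemma would give an infinite branch that avoids $F$ from depth $i$ on. Choosing $n$ consecutive blocks in this way and truncating gives (ii).

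Assume (ii). Take an $n$-witness whose word is shortest, and rename it to be normal. Suppose that its first $l<n$ blocks have total length at most $g(l)$. Then the unmarked part of the next block is shorter than $B(2k,g(l)+1)$, since otherwise Theorem~\ref{th:cut} would give a shorter word $\sigma'$, still made of $n$ blocks, with $q_I\in S_0(\sigma',\star)$. By induction on $l$, the witness is small.

Assume (iii). Truncating a small $(n+1)$-witness after its $n$th block gives a small $n$-witness, so the small witnesses form an infinite, finitely branching tree. An infinite branch of that tree is a word with infinitely many blocks together with a punctual run on it. Every infinite branch of the run meets $F$ in every block, so (i) holds.
\end{proof}

\section{Lower Complexity Bounds}
\label{s:lower}

We begin with the encoding of \cite{DL}, of which we need only a weak form. It applies to finite words and runs, and likewise to infinite ones.

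\begin{theorem}
\label{th:encode}
From a counter automaton $\C$, one can compute in polynomial time a sentence of \LTL{1}{\X,\F} and an automaton in 1URA$_1$, each of which
\begin{itemize}
\item[(a)] has a model if $\C$ has an exact accepting run;
\item[(b)] has a model only if $\C$ has an accepting run.
\end{itemize}
\end{theorem}

\begin{proof}
The letters are the edges of $\C$. Let $\inc$, $\dec$ and $\ifz$ say that the current edge is labelled $c^+$, $c^-$ and $c?$, respectively. Consider the following conditions, for all counters $c$:
\begin{itemize}
\item[(1)] the letters form a path from the initial node that ends at (resp., visits infinitely often) the accepting node;
\item[(2)] no two $\inc$ positions have the same datum;
\item[(3)] between an $\inc$ position and any later $\ifz$ position, there is a $\dec$ position with the datum of the former.
\end{itemize}
The sentence expresses (1) in ordinary LTL with $\X$ and $\F$. For each $c$, it also has the following conjunct, which implies (2) and (3):
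\[
\begin{split}
\G\Big(\inc\Rightarrow\frz\big(&\neg\X\F(\inc\wedge\tst)\;\wedge\;(\F\,\ifz\Rightarrow\F(\dec\wedge\tst))\\
&\wedge\;\neg\F(\ifz\wedge\F(\dec\wedge\tst))\big)\Big).
\end{split}
\]
The automaton follows the path deterministically. At each $\inc$ position, it stores the datum and starts two deterministic threads of even rank, which look for violations of (2) and (3). For infinite words, it also starts at each position a thread of odd rank that waits for the accepting node.

For (a), give the datum $j$ to the $j$th increment and to the $j$th decrement of each counter, and arbitrary data to the other positions. In an exact run, the $j$th decrement of $c$ comes after its $j$th increment, and before any zero test of $c$ that follows that increment. So we obtain a model.

For (b), follow the path of a word that satisfies (1)--(3). Let $P_c$ be the set of data that have occurred with $\inc$, but not since with $\dec$. The value of $c$ is always at most $|P_c|$. Indeed, by (2), an increment raises both by one, and a decrement lowers $|P_c|$ by at most one and lowers $c$ by one unless $c=0$. At each zero test of $c$, the set $P_c$ is empty by (3), so the test is passed.
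\end{proof}

We now write counter automata as \emph{programs}, that is, regular expressions over instructions, with $\mathtt{skip}$ edges as glue. A run \emph{through} a program leads from its entry to its exit. Let
\[
\Loop(c,P)=(c^-\,P)^*\;c?
\qquad\qquad
(c\to c')=\Loop(c,c'^{+}).
\]
Suppose that $P$ does not use $c$, and that $c=n$ on entry. Then a run through $\Loop(c,P)$ performs $P$ at least $n$ times, and precisely $n$ times if it is exact.

Faults cannot be prevented. However, they only ever increase the sum of the counters. If that sum has to descend from at least $N$ to $0$ in single steps, then the step from $N$ to $N-1$ must be free of faults.

\begin{theorem}
\label{th:count}
From a Minsky machine $\M$, one can compute in polynomial time a program $\Test_\M$, with a distinguished counter $b$, that has the following properties. Suppose that its other counters are zero on entry, and let $N\ge1$.
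\begin{itemize}
\item[(a)] If $b=N$ on entry and $\M$ lasts $N$ steps, then there is an exact run through $\Test_\M$.
\item[(b)] If $b\ge N$ on entry and there is a run through $\Test_\M$, then $\M$ lasts $N$ steps.
\end{itemize}
Every such run leaves all counters of $\Test_\M$ at zero.
\end{theorem}

\begin{proof}
Take two new counters $b$ and $s$, and replace the instructions in the graph of $\M$ as follows:
\[
c^+\;\mapsto\;b^-\,c^+
\qquad\qquad
c?\;\mapsto\;b^-\,s^+\,c?
\qquad\qquad
c^-\;\mapsto\;b^-\,s^+\,c^-\,s^+ .
\]
A \emph{round} enters this graph at the initial node of $\M$, and may leave it at any node of $\M$ by the test $b?$. It then performs $(c\to b)$ for $c=s$ and for each counter $c$ of $\M$, and ends with $b^-$. Let $\Test_\M=\mathrm{Round}^*\;b?$.

All counters except $b$ are zero before and after each round. Within a round, each decrement except the last is paired with the increment that follows it, and there are no other increments. Hence
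\[
b_{\mathrm{after}}=b_{\mathrm{before}}-1+(\text{number of faults in the round}).
\tag{$*$}
\]
Each simulated step takes one unit from $b$. So an exact round from $b=n\ge1$ follows the exact run of $\M$ for precisely $n$ steps, and such a round exists iff $\M$ lasts $n$ steps.

For (a), perform exact rounds from $b=N,N-1,\ldots,1$. For (b), the run ends with $b=0$, so some round begins with $b\ge N$ and ends with $b<N$. By $(*)$, that round begins with $b=N$ and is exact.
\end{proof}

Both lower bounds now follow by supplying $\Test_\M$ with budgets.

\begin{theorem}
\label{th:lower}
For \LTL{1}{\X,\F} satisfiability and for 1URA$_1$ nonemptiness, the problem over infinite data words is $\Pi^0_1$-hard, and the problem over finite data words is not primitive recursive.
\end{theorem}

\begin{proof}
For infinite words, take new counters $y$ and $z$, and repeat
\[
y^+\;\;\Loop(y,\,z^+b^+)\;\;(z\to y)\;\;\Test_\M
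\]
forever, with the accepting node at the end of this body. The $n$th repetition enters $\Test_\M$ with $b\ge n$, and with $b=n$ if the run is exact. By Theorem~\ref{th:count}, there is an exact accepting run if $\M$ does not halt, and no accepting run if it halts. It remains to apply Theorem~\ref{th:encode} and (F1).

For finite words, take new counters $y_0,y_1,\ldots$, and let
\[
P_0=b^+,\qquad P_{k+1}=(b\to y_k)\;\;y_k^+\;\;b^+\;\;\Loop(y_k,P_k).
\]
The size of $P_k$ is linear in $k$. Enter it with $b=n$ and all $y_i$ zero. Then every run through it ends with $b\ge A_k(n)$ and all $y_i$ zero, and some exact run ends with $b=A_k(n)$. This follows by induction on $k$ and (F3), because $P_{k+1}$ sets $b$ to $1$ and then performs $P_k$ at least $n+1$ times, or precisely $n+1$ times in an exact run.

By Theorem~\ref{th:count}, the program $(b^+)^k\,P_k\,\Test_\M$ has an exact accepting run if $\M$ lasts $A_k(k)$ steps, and no accepting run otherwise. Suppose that one of the two finitary problems is primitive recursive. By Theorem~\ref{th:encode}, so is the set
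\[
Y=\{n : \M_n[n]\text{ lasts }A_n(n)\text{ steps}\},
\]
where $\M_0,\M_1,\ldots$ is a primitive recursive enumeration in which every Minsky machine occurs infinitely often. Take $\M$ and $f$ for $Y$ as in (F2). By (F3), there is $n$ with $\M_n=\M$ and $f(n)<A_n(n)$. If $n\in Y$, then $\M_n[n]$ halts within $f(n)$ steps, so $n\notin Y$. If $n\notin Y$, then $\M_n[n]$ does not halt, so $n\in Y$. This is a contradiction.
\end{proof}

To complete the table for the logic, we consider two extensions. One adds the past-time version $\F^{-1}$ of $\F$. The other has two registers, with operators $\frz_r$ and $\tst_r$ for $r=1,2$. As in \cite[Theorem~5.4]{DL}, the point is that either extension can forbid faults. Here we use one further classical fact: the existence of an exact accepting infinite run of a counter automaton is $\Sigma^1_1$-hard \cite[Lemma~8]{AH}.

\begin{theorem}
\label{th:ext}
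For \LTL{1}{\X,\F,\F^{-1}} and for \LTL{2}{\X,\F}, satisfiability is $\Sigma^0_1$-complete over finite data words and $\Sigma^1_1$-complete over infinite data words. The upper bounds hold with all the temporal operators and any number of registers.
\end{theorem}

\begin{proof}
A finite model can be guessed and checked. An infinite model can be guessed together with the truth values of all subformulae at all positions and register contents, and the correctness of the guess is arithmetical.

For hardness, we strengthen the sentence of Theorem~\ref{th:encode} so that the models built in its part (a) survive and, for all $c$:
\begin{itemize}
\item[(4)] no two $\dec$ positions have the same datum;
\item[(5)] every $\dec$ position has the datum of an earlier $\inc$ position.
\end{itemize}
Then no prefix has more decrements than increments of $c$, so the run in part (b) is exact. Hardness follows from (F1) and the fact just quoted.

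Condition (4) is expressed like (2). With the past operator, (5) is
\[
\G(\dec\Rightarrow\frz\F^{-1}(\inc\wedge\tst)).
\]

With two registers, first change $\C$ so that every increment is followed by a $\mathtt{skip}$, and so that it begins with $c^+\,\mathtt{skip}\,c^-$ for each $c$. In the intended models, the $\mathtt{skip}$ after an increment with datum $j$ gets the datum $j+1$. Require that the initial $c^+$ and $c^-$, whose positions are fixed, have equal data. Add the conjuncts $\G(\dec\Rightarrow\frz_1\G\neg(\inc\wedge\tst_1))$ and $\G(\inc\Rightarrow\frz_1\X\frz_2(\alpha\wedge\beta))$, where
\begin{align*}
\alpha&=\G\big(\dec\wedge\tst_1\wedge\X\F\,\dec\;\Rightarrow\;\X\F(\dec\wedge\tst_2)\wedge\neg\X\F(\dec\wedge\X\F(\dec\wedge\tst_2))\big),\\
\beta&=\F(\dec\wedge\tst_2)\Rightarrow\F(\inc\wedge\tst_2).
\end{align*}
The intended models satisfy all of this. Conversely, (5) follows by induction along the decrements of $c$. It holds for the first one. Suppose that a decrement has the datum of an earlier increment, and let $e$ be the datum of the $\mathtt{skip}$ after that increment. By $\alpha$, the next decrement, if there is one, has the datum $e$. By $\beta$, so does some increment of $c$, and by the first added conjunct, that increment is the earlier of the two.
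\end{proof}

\section{Conclusion}
\label{s:concl}

Theorems \ref{th:finite}, \ref{th:infinite} and \ref{th:lower} give the main result of \cite{DL} in full, for the logic and for the automata. With Theorem~\ref{th:ext}, we recover the classification of satisfiability shown in Figure~\ref{f:table}. We have not reproved the other results of that paper, such as those on two-variable logic, on further classes of register automata, and on the languages of faulty counter automata.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
 & finite data words & infinite data words\\ \hline
$1$ register, $\X,\F$ or $\X,\U$ & decidable, not prim.\ rec. & $\Pi^0_1$-complete\\
with $\F^{-1}$ or a second register & $\Sigma^0_1$-complete & $\Sigma^1_1$-complete
\end{tabular}
\caption{Satisfiability for freeze LTL}
\label{f:table}
\end{figure}

The boundary between the two rows can be seen in Theorem~\ref{th:cut}. With a past operator, a type is no longer a property of a suffix. With a second register, the colours belong to pairs of data, and counting them no longer yields a renaming.

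\end{document}
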